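\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\mmod}{\textup{-mod}}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title{Local mirror symmetry by induction}
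\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53D37, 14J33}

\begin{abstract}
This note gives a short proof of homological mirror symmetry for the local models of the Gross--Siebert program. We identify each model with the symplectic boundary of a product of Liouville sectors, and build its mirror one variable at a time. The only inputs are the formal properties of wrapped Fukaya categories and their values on cotangent bundles of tori and on a few surfaces.
\end{abstract}

\maketitle

\section{Introduction}

The singular torus fibrations of the Gross--Siebert program are assembled from local models which come in mirror pairs. For integers $m,n\geq0$, the model is the smooth affine variety
\[
X_{m,n}:=\{z_0\cdots z_m=1+u_1+\cdots+u_n\}\subset\CC^{m+1}\times(\CC^\times)^n,
\]
and its mirror is obtained by exchanging $m$ and $n$. Write $\Fuk(X_{m,n})$ for the split-closed wrapped Fukaya category of this Stein manifold, over $\CC$, graded by the residue of $dz\wedge d\log u$.

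\begin{theorem}\label{thm:main}
For all $m,n\geq0$, the categories $\Fuk(X_{m,n})$ and $\Coh(X_{n,m})$ are equivalent.
\end{theorem}

\begin{remark}
This theorem is due to Gammage \cite{G} and, independently, to Abouzaid--Sylvan \cite{AS}. Both proofs glue together earlier mirror theorems. Gammage computes a skeleton by tropical methods, and then combines toric mirror symmetry, mirror symmetry for the pair of pants \cite{N-pants,GS}, and Nadler's calculation for $(\CC^{m+1},z_0\cdots z_m)$ \cite{N}. Abouzaid--Sylvan build on the theorem of Lekili--Polishchuk \cite{LP} for the pair of pants.

We keep the idea of gluing, but use none of these mirror theorems. We also need no skeleton of $X_{m,n}$, no microlocal sheaves, and no new count of holomorphic disks. What replaces them is an induction, in which each step is read off from one category with two objects.
\end{remark}

Two Liouville sectors will be the building blocks. The first, $S_m$, is $\CC^{m+1}$ stopped at the Harvey--Lawson Legendrian torus
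\[
\Lambda_m:=\{|z_0|=\cdots=|z_m|=1,\ z_0\cdots z_m=1\}.
\]
The second, $Q$, is the cylinder $T^*S^1$ with one stop. Our geometric input is a statement of Thom--Sebastiani type.

\begin{theorem}\label{thm:boundary}
For $m\geq1$, the Liouville manifold $X_{m,n}$ is deformation equivalent to the symplectic boundary of $S_m\times Q^n$, compatibly with gradings.
\end{theorem}

Each of these sectors turns out to be described by a ring $A$ and an element $s\in A$: its boundary is mirror to $A$, and the sector itself is mirror to $A/s$. The sector $S_0$ gives $(\CC,1)$, and we will show that the two ways of adding a variable act by
\begin{align*}
S_m\rightsquigarrow S_{m+1}:&\qquad (A,s)\rightsquigarrow (A[y^{\pm}],\ s+y),\\
S\rightsquigarrow S\times Q:&\qquad (A,s)\rightsquigarrow (A[t,x]/(tx-s),\ x).
\end{align*}
Applying the first rule $m$ times and the second $n$ times produces the coordinate ring of $X_{n,m}$. In \S\ref{sec:gluing} we prove the second rule and deduce Theorem \ref{thm:main}, assuming the rest. Theorem \ref{thm:boundary} is proved in \S\ref{sec:boundary}, and the first rule in \S\ref{sec:HL}.

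\begin{example}
The sector $S_1$ is $\CC^2$ stopped at the Legendrian unknot, and it gives $(\CC[y^\pm],1+y)$. The focus-focus model $X_{1,1}$ is the boundary of $S_1\times Q$, so its mirror is $\{tx=1+y\}$.
\end{example}

\section{Gluing wrapped categories}\label{sec:gluing}

We first list the general facts to be used.

\begin{notation}
We write $\cW$ for split-closed, $\ZZ$-graded (partially) wrapped Fukaya categories, and $A\mmod$ for the unbounded derived category of a ring $A$. Gradings are induced by the standard ones on $\CC$ and $T^*S^1$, and background classes are trivial.

Up to deformation, a Liouville sector $S$ is the same as its convexification $\overline S$ together with its symplectic boundary $F$, a Liouville hypersurface at infinity. The category $\cW(S)$ is that of $\overline S$ stopped at the core of $F$, and it is invariant under deformation \cite{GPS1,GPS2}. The collar $F\times T^*[0,1]\subset S$ defines the \emph{Orlov functor} $\iota:\cW(F)\to\cW(S)$, which takes cocores to linking disks. We call $S$ \emph{Weinstein} if $\overline S$ and $F$ are so up to deformation. Products, whose corners we always round, preserve this property.
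\end{notation}

\begin{enumerate}
\item[(W1)] \emph{K\"unneth} \cite[Theorem 1.5, Corollary 1.18]{GPS2}. For Weinstein sectors, $\cW(S)\otimes\cW(S')\simeq\cW(S\times S')$. On cohomology, this is compatible with inclusions of sectors.
\item[(W2)] \emph{Descent} \cite[Theorems 1.28, 1.35]{GPS2}. If two Weinstein sectors are glued along a common component $F$ of their symplectic boundaries, the category of the union is the pushout of the two Orlov functors out of $\cW(F)$.
\item[(W3)] \emph{Stop removal} \cite[Theorem 1.20]{GPS2}. Deleting a relatively open, mostly Legendrian part of a stop takes the quotient by its linking disks.
\item[(W4)] \emph{Tori} \cite{A-gen,A-loops}. A cotangent fiber generates $\cW(T^*T^d)$. Its endomorphism algebra is $\CC[\pi_1T^d]$, a loop acting by transport of the fiber around it.
\item[(W5)] \emph{Surfaces} \cite{HKK}. A disk with one stop has zero category. For a disk $Y$ with three stops, the linking arcs of two stops generate, they form the quiver $\bullet\to\bullet$, and the cone of the arrow is the third linking arc. Finally, $\cW(Q)=\Perf\CC[t]$, with linking arc $\CC[t]/t$.
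\end{enumerate}

\begin{definition}
Let $s$ be a non-zero-divisor in a commutative $\CC$-algebra $A$. A Weinstein sector $S$ with symplectic boundary $F$ has \emph{type $(A,s)$} if there is a generator $L$ of $\cW(F)$ such that $\iota L$ generates $\cW(S)$ and
\[
H^*\End(L)\longrightarrow H^*\End(\iota L)
\]
is the quotient map $A\to A/s$, in degree zero.
\end{definition}

A bimodule concentrated in one degree is determined by its cohomology. So in this situation $\iota$ is the base change $\Perf A\to\Perf A/s$. The same observation identifies all the functors in the pushouts below, and we will not need any higher coherence.

The following is proved in \S\ref{sec:HL}.

\begin{proposition}\label{prop:HL}
With $L$ a cotangent fiber of $T^*\Lambda_m$, the sector $S_m$ has type
\[
(\CC[y_1^\pm,\ldots,y_m^\pm],\ 1+y_1+\cdots+y_m).
\]
\end{proposition}

Here is the algebra behind both inductive rules. Given $(A,s)$, let $\cP$ be the category of arrows $M_0\to M_1$ in $A\mmod$ equipped with a lift $\overline M\in A/s\mmod$ of the cone.

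\begin{lemma}\label{lem:arrows}
The objects $D_0=(A\xrightarrow{1}A)$ and $D_1=(A\xrightarrow{s}A)$ of $\cP$ corepresent $M_0$ and $M_1$. In particular, every $\Hom(D_i,D_j)$ is a free $A$-module of rank one in degree zero. The map $t:D_1\to D_0$ inducing $M_0\to M_1$ is a generator, and there is a generator $x:D_0\to D_1$ with $tx=s$ and $xt=s$.
\end{lemma}

\begin{proof}
An object of $\cP$ is the same as an $A$-linear map $M_1\to\overline M$. Therefore
\[
\Hom(D_0,M)=M_1\times_{\overline M}0=M_0,\qquad \Hom(D_1,M)=M_1\times_{\overline M}\overline M=M_1.
\]
The generators are the maps of arrows $t=(s,1)$ and $x=(1,s)$.
\end{proof}

The next lemma is a one-variable form of the gluing statement in \cite[\S2]{G}, with a different proof.

\begin{lemma}\label{lem:pushout}
Let $A'=A[t,x]/(tx-s)$. The pushout of
\[
\Perf A/s\longleftarrow\Perf A\longrightarrow\Perf A[t],\qquad A/s\ \reflectbox{$\mapsto$}\ A\mapsto A[t]/t,
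\]
is $\Perf A'$, and the functor to it from $\Perf A[t]$ is base change.
\end{lemma}

\begin{proof}
Modules over the pushout form the category $\cQ$ of objects $M\in A[t]\mmod$ equipped with a lift of $\Cone(t:M\to M)$ to $A/s\mmod$. The functor remembering $M$ is conservative, and it is corepresented by the image of $A[t]$. Now $t$ acts injectively on $A'$, with cokernel $(A/s)[x]$, so $A'$ is an object of $\cQ$ on which the ring $A'$ acts. It suffices to show that evaluation at $1$ is an equivalence $\Hom_\cQ(A',M)\to M$.

Write $A'=\bigoplus_{d\in\ZZ}Ae_d$, where $e_d=t^d$ and $e_{-d}=x^d$ for $d\geq0$. As an object of $\cP$, the arrow $t:A'\to A'$ is the direct sum of the arrows $Ae_d\to Ae_{d+1}$. These are copies of $D_0$ for $d\geq0$ and of $D_1$ for $d<0$. Since $\cQ$ is the equalizer of the two functors $M_0,M_1:\cP\to A\mmod$, the complex $\Hom_\cQ(A',M)$ is the limit of the zigzag
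\[
\cdots\longrightarrow V_{-1}\longleftarrow E_{-1}\xrightarrow{\ \sim\ }V_0\xleftarrow{\ \sim\ }E_0\longrightarrow V_1\xleftarrow{\ \sim\ }E_1\longrightarrow\cdots,
\]
where $V_d=\Hom_A(Ae_d,M)$ and $E_d=\Hom_\cP\big((Ae_d\to Ae_{d+1}),(M\xrightarrow{t}M)\big)$. By Lemma \ref{lem:arrows}, every arrow pointing toward $V_0$ is an equivalence. Hence the limit is $V_0=M$.
\end{proof}

\begin{proposition}\label{prop:step}
If $S$ has type $(A,s)$, then $S\times Q$ has type $(A',x)$.
\end{proposition}

\begin{proof}
The symplectic boundary $F'$ of $S\times Q$ is the union of its two faces, $S$ and $F\times Q$, glued along $F$. By (W1), (W2), (W5) and Lemma \ref{lem:pushout}, we have $\cW(F')=\Perf A'$, generated by the image of the generator $A[t]$ of $\cW(F\times Q)$. By (W1), we also have $\cW(S\times Q)=\Perf\,(A/s)[t]$.

The collar of the face $F\times Q$ is the product of the collar of $S$ with $Q$. So the Orlov functor takes generator to generator, and the resulting ring map $A'\to(A/s)[t]$ is the quotient map on $A[t]$. It kills $tx=s$, and $t$ is a non-zero-divisor in the target, so it kills $x$. It is therefore the quotient map $A'\to A'/x$. Finally, $x$ is a non-zero-divisor in $A'$ because $s$ is one in $A$.
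\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $m=0$, both varieties are algebraic tori and the theorem is (W4). Let $m\geq1$. By Proposition \ref{prop:HL} and $n$ applications of Proposition \ref{prop:step}, the sector $S_m\times Q^n$ has type $(A,x)$, where
\[
A=\CC[x,t_1,\ldots,t_n,y_1^\pm,\ldots,y_m^\pm]/(xt_1\cdots t_n-1-y_1-\cdots-y_m).
\]
Theorem \ref{thm:boundary} then gives $\Fuk(X_{m,n})\simeq\Perf A$. Since $A$ is the coordinate ring of the smooth variety $X_{n,m}$, this is $\Coh(X_{n,m})$.
\end{proof}

\section{Calculating the boundary}\label{sec:boundary}

We begin with a model of $\CC^{m+1}$ in which $w=z_0\cdots z_m$ is a flat fibration outside the unit disk. This is an instance of Thurston's construction of symplectic forms on fibrations.

Write $w=\xi+i\eta$, let $T\cong T^m$ be the group of coordinate rotations preserving $w$, and put $N=\{|z_0|=\cdots=|z_m|\}$. Choose a smooth, positive, rotation-invariant function $\kappa(w)$ which equals $1$ near $0$ and $|w|^{2/(m+1)}$ for $|w|\geq1$. For a $1$-form $\beta$ on the plane with $d\beta>0$, set
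\[
\lambda_\beta:=w^*\beta+\delta\,d^c r,\qquad r:=|z|^2/\kappa(w).
\]
Over $|w|\geq1$, the local trivializations $z\mapsto(w^{-1/(m+1)}z,w)$ identify $\lambda_\beta$ with a sum $\lambda_F+\beta$, where $F=\{w=1\}\cong T^*T^m$. The form $dd^cr$ is positive near $w=0$, and it is positive on the fibers elsewhere. Hence $d\lambda_\beta$ is K\"ahler near $N$ when $\delta>0$ is small. All our families of forms will be compact, so one $\delta$ serves throughout.

The set $N$ is the zero level of the moment map $\mu$ of $T$. The Liouville field $Z$ satisfies $Z\mu=\mu$, as it does for any $T$-invariant Liouville form. So only a neighborhood of $N$ matters, and we may always cut by $|\mu|\leq\epsilon'$ and complete. In this way, a planar Liouville domain or sector $(B,\beta)$ containing the unit disk in its interior determines a Liouville manifold or sector $B^\sharp$ lying over it.

\begin{lemma}\label{lem:sharp}
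If $B$ is a disk with one stop, then $B^\sharp$ is deformation equivalent to $S_m$.
\end{lemma}

\begin{proof}
Convexify $B$ and isotope it to a round disk with a marked boundary point. The conditions $d\beta>0$ and $\beta|_{\partial B}>0$ are convex, so we may deform $\beta$ to $\beta_{\rm rad}=\frac12(\xi\,d\eta-\eta\,d\xi)$. Now $\lambda_\beta$ comes from a $T^{m+1}$-invariant K\"ahler potential, and action-angle coordinates identify the completion equivariantly with the standard $\CC^{m+1}$. The core of the stop is a Legendrian $T$-orbit, hence a rotation of $\Lambda_m$.
\end{proof}

Now let $m\geq1$. On $\CC^{m+1}\times(\CC^\times)^n$, put $W_0=w$ and $W_j=u_j$ for $j\geq1$, and write $W_j=\xi_j+i\eta_j$. We consider the Liouville forms and submanifolds
\begin{gather*}
\lambda=\sum_{j=0}^n\big(v(\xi_j)\,d\eta_j-\eta_j\,d\xi_j+\delta\,d^cr_j\big),\\
X=\{G=(n+1)\ell,\ H=0\},\qquad G=\sum_j g(\xi_j),\qquad H=\sum_j g'(\xi_j)\,\eta_j,
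\end{gather*}
along a path of data $(v,r_j,g)$ made of two line segments. The path depends on a large constant $C$, to be chosen below.
\begin{itemize}
\item At the start, $v(\xi)=g(\xi)=\xi$, $r_0=|z|^2$, and $r_j=|u_j|^{-2}$ for $j\geq1$.
\item The first segment changes only $\lambda$. At its end, $v$ is nondecreasing, equal to $\xi$ for $\xi\leq-2$ and to $0$ for $\xi\geq-1$. Also $r_0=r$, and for $j\geq1$ the function $r_j$ is $|u_j|^{-2}$ near $0$ and vanishes for $|u_j|\geq1$.
\item The second segment changes only $g$. At its end, $g=0$ for $\xi\leq2$, $g'>0$ for $\xi>2$, and $0\leq g''\leq C^{-2}$. We take $\ell$ so that $g'=1$ for $\xi\geq\ell$.
\end{itemize}
The second segment switches off the small monomials, as in the tailoring of Mikhalkin and Abouzaid \cite{M,A-toric}; compare also the skeleta in \cite{N-pants,GS}. The difference is that we treat each variable separately, so that $X$ will be symplectic for an evident reason.

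At the start, $X=\{\sum W_j=(n+1)\ell\}$ is $X_{m,n}$ after rescaling coordinates. Its potential is the squared norm of a closed algebraic embedding, so it carries the standard Liouville structure, which is independent of the embedding up to deformation \cite[\S4b]{S}.

At the end, the regions $\{g(\xi_j)\leq(n+1)\ell\}$ of the factors are the sectors $S_m,Q,\ldots,Q$, by Lemma \ref{lem:sharp}. Each has collar form $\lambda_{F_j}-\eta_j\,d\xi_j$ over $\xi_j\geq1$, where $F_j$ is its fiber. The region $\{G\leq(n+1)\ell\}$ is their product with rounded corners. The characteristics of its boundary translate each $\eta_j$ at the rate $g'(\xi_j)$, so each of them meets $\{H=0\}$ exactly once. Thus $X$ is the symplectic boundary of $S_m\times Q^n$.

It remains to see that $X$ stays symplectic and convex along the path. We compute at points with $z\in N$. The symbols $O(\cdot)$ and $c>0$ denote constants that are uniform along the path and independent of $C$ and $\ell$. Put $v_j=v(\xi_j)$, $k_j=g'(\xi_j)\in[0,1]$, and $b_j=\{\xi_j,\eta_j\}$. For the ambient Liouville field $Z$ we have
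\begin{equation}\label{eq:ambient}
ZW_j=b_j(v_j+i\eta_j)+O(1),\qquad 0\leq b_j\leq O(1),\qquad b_j\geq c\ \text{ if }|W_j|\geq1.
\end{equation}
Indeed, $b_j\geq0$ because $W_j$ is holomorphic. For $|W_j|\geq1$, after reducing by $T$ when $j=0$, the function $r_j$ is a constant plus a multiple of $|w|^{2/(m+1)}$ or $|u_j|^{-2}$. These have bounded gradient and bounded positive Laplacian there, which gives \eqref{eq:ambient}. For $|W_j|\leq1$, the bounds follow from compactness, together with the asymptotics at a puncture:
\begin{equation}\label{eq:puncture}
Zu_j=-\tfrac12u_j+o(|u_j|),\qquad b_j=O(|u_j|^4).
\end{equation}

Since $g(\xi)\leq\max(\xi,0)$, at every point of $X$ some index has $\xi_l\geq\ell$. For that index, $k_l=1$ and $b_l\geq c$. Consequently
\[
J:=\{G,H\}=\sum_l b_lk_l^2\geq c,
\]
so $X$ is a smooth symplectic submanifold. Its Liouville field is the symplectic projection of $Z$. The derivative of a function $f$ along it is
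\[
\dot f=Zf-\alpha\{f,H\}+\alpha'\{f,G\},\qquad \alpha=ZG/J,\quad \alpha'=ZH/J.
\]
Wherever $g''(\xi_l)\neq0$ we have $Z\xi_l=0$. So \eqref{eq:ambient} gives
\begin{align*}
\dot\xi_j&=b_j(v_j-\alpha k_j)+O(1), & \alpha&=J^{-1}\textstyle\sum b_lk_lv_l+O(1),\\
\dot\eta_j&=b_j\big(\eta_j-\alpha'k_j+\alpha g''(\xi_j)\eta_j\big)+O(1), & \alpha'&=J^{-1}\textstyle\sum b_lk_l\eta_l+O(1).
\end{align*}

\begin{lemma}\label{lem:convex}
Take $C$ large, and then $\epsilon$ small. Write $|\eta|^2=\sum\eta_l^2$. Along the whole path, the following hold at points of $X$ with $z\in N$.
\begin{enumerate}
\item If $\xi_j=\min_l\xi_l\leq-C$, then $\xi_j$ is strictly decreasing.
\item If $\min_l\xi_l\geq-C$ and $|\eta|\geq C$, then $|\eta|$ is strictly increasing.
\item If $\min_l\xi_l\geq-C$, $|\eta|\leq C$ and $|u_j|\leq\epsilon$, then $|u_j|$ is strictly decreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
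(1) We have $v_l\geq v_j=\xi_j$ for all $l$, and $k_l=k_j$ whenever $v_l<0$. An index with $\xi_l\geq\ell$ has $v_l\geq0$ and contributes a definite fraction of $J$. Therefore
\[
k_j\sum_l b_lk_lv_l\ \geq\ \xi_j\sum_{v_l<0}b_lk_l^2\ \geq\ (1-c)J\xi_j .
\]
It follows that $\dot\xi_j\leq c\,b_j\xi_j+O(1)<0$.

(2) On the first segment $g''=0$. On the second, $-C\leq v_l\leq0$, so $\alpha=O(C)$. In both cases $\alpha g''=O(1/C)$. With $a=J^{-1}\sum b_lk_l\eta_l=O(|\eta|)$, we obtain
\[
\sum_j\eta_j\dot\eta_j=\sum_j b_j(\eta_j-ak_j)^2+O\big(|\eta|+|\eta|^2/C\big).
\]
Keep only the terms with $|W_j|\geq1$, for which $b_j\geq c$. Over these indices $\sum\eta_j^2=|\eta|^2-O(1)$, and $\sum k_j\eta_j=O(1)$ because $H=0$. So the sum on the right is at least $c|\eta|^2-O(|\eta|)$, which dominates the error.

(3) In this region all the $W_l$ are bounded, and hence so are $\alpha$ and $\alpha'$. Thus $\dot u_j-Zu_j$ is bounded by a multiple of $b_j$, and \eqref{eq:puncture} gives $\dot u_j=-\frac12u_j+o(|u_j|)$.
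\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
Consider the compact sets
\[
\Omega=X\cap\{\xi_j\geq-C,\ \ |\eta|\leq C,\ \ |u_j|\geq\epsilon,\ \ |\mu|\leq\epsilon'\}.
\]
We have $\dot\mu=\mu$. By Lemma \ref{lem:convex} and continuity, for small $\epsilon'$ the Liouville field points strictly outward along every face of $\Omega$. Rounding the corners gives a family of Liouville domains.

Any compact invariant subset of $X$ lies in the interior of $\Omega$. To see this, note that $\mu$ vanishes on it, and then apply (1), (2), (3) in turn at the extrema of $\min_l\xi_l$, $|\eta|$ and $|u_j|$. So at the two ends of the path, $\Omega$ contains the core, and its completions are $X_{m,n}$ and the symplectic boundary of $S_m\times Q^n$. The functions $G,H$ trivialize the normal bundle of $X$ throughout, so the gradings induced from the ambient space correspond.
\end{proof}

\section{The Harvey--Lawson sector}\label{sec:HL}

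Proposition \ref{prop:HL} is the Fukaya-categorical form of Nadler's theorem \cite{N}. We prove it here by induction, so that no mirror theorem is left as an input. The underlying principle, that multiplying a superpotential by a new variable inverts $s$, was proposed by Auroux and proved in general by Jeffs \cite{J}. Our argument reaches the case we need by presenting $\Lambda_{m+1}$ as a Legendrian double, in the sense of Ekholm \cite{E}. The two-ended sector below corresponds to the double cut of \cite{KS,N}.

The case $m=0$ is (W5). Assume the proposition for $m$, and write $(A,s)$ for the type of $S_m$, so that $A=\CC[\pi_1T^m]$. Let $P_a=B^\sharp$, where $B$ is the strip $\{|\xi|\leq3\}$ with the form $\beta_a=(a-\eta)\,d\xi$. These sectors form a family, so they all have the same category $\cW(P)$. The form $\beta_a$ vanishes on the line $\{\eta=a\}$.

\begin{lemma}\label{lem:strip}
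Modules over $\cW(P)$ form the category $\cP$, with $D_0,D_1$ the Orlov images of a cotangent fiber at the two ends. The forms $\beta_3$ and $\beta_{-3}$ can be deformed, fixing the ends and remaining zero on their lines, so that the core of $P_{\pm3}$ is the union of $T^m\times\{\eta=\pm3\}$ and a cone $\mathfrak c_\pm$ on $T^m$. Up to shift, the cocore of $\mathfrak c_+$ is $\Cone(t)$ and that of $\mathfrak c_-$ is $\Cone(x)$.
\end{lemma}

\begin{proof}
View the strip as a disk $Y$ with three stops, containing the line $\{\eta=3\}$, glued to a disk with one stop that contains the unit disk. This gives a Liouville form on the strip which we may take to be $\beta_{\rm rad}$ on the unit disk, and whose core is the line together with a leg ending at $w=0$. Liouville forms on a rectangle which are fixed near the ends, point outward along the top and bottom, and vanish on the line form a convex set. So this form is a deformation of $\beta_3$ of the required kind. The cone $\mathfrak c_+$ is the part of $N$ over the leg.

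By Lemma \ref{lem:sharp}, $P_3$ is now $S_m$ glued to $F\times Y$. By (W1), (W2) and (W5), its modules are arrows $M_0\to M_1$ of $A$-modules with a lift of the cone to $A/s$. Here $M_i$ is corepresented by the Orlov image at the corresponding end, so this image is $D_i$. The cocore of $\mathfrak c_+$ comes from the third stop of $Y$, so it is $\Cone(t)$.

The half-turn $z_0\mapsto-z_0$ carries $P_3$ to $P_{-3}$ and exchanges the two ends. So the cocore of $\mathfrak c_-$ is the cone of a generator of $\Hom^*(D_0,D_1)$. By Lemma \ref{lem:arrows}, such a generator is $x$ times a unit.
\end{proof}

Let $\Sigma=P_0\times T^*[-3,3]$. Its symplectic boundary is the double of $P_0$.

\begin{lemma}\label{lem:double}
Deform this boundary to the union of $P_3$ and $P_{-3}$ along their ends, and let $\Lambda\cong T^m\times S^1$ be the torus in its core lying over the two lines. Then $(\overline\Sigma,\Lambda)$ is deformation equivalent to $(\CC^{m+2},\Lambda_{m+1})$.
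\end{lemma}

\begin{proof}
Let $w'=\xi'+i\eta'$ be the coordinate on the second factor, and put $q=(\xi,\xi')$. Then $\Sigma=\{q\in K\}$, where $K$ is the square $[-3,3]^2$ with its corners rounded inside $\{|\xi|,|\xi'|\geq2\}$. For a function $\sigma$ with $\sigma(\pm3)=\pm3$, and for $0\leq\gamma\leq\frac12$, put
\[
h=\xi\,\sigma(\xi'),\qquad p=(\eta,\eta')-\nabla h,\qquad
\lambda=\lambda_{\beta_0}-\eta'\,d\xi'+dh+\gamma\,d(q\cdot p).
\]
Over $|w|\geq1$, the planar part of the Liouville field is $\gamma q\,\partial_q+(1-\gamma)p\,\partial_p$. Over $|w|\leq1$, we still have $Z\xi'=\gamma\xi'$. Everywhere, $Z(\eta,\eta')=(1-\gamma)(\eta,\eta')+O(1)$. Let
\[
\Lambda=\{z\in N,\ q\in\partial K,\ p=0\}.
\]
This torus lies over $|w|\geq1$, since $|\xi|\geq2$ or $|\eta|=3$ on it. Hence $\lambda$ vanishes on it.

First take $\gamma=0$, and $\sigma=\pm3$ for $\pm\xi'\geq2$. Turning on $h$ is then a deformation of sectors. It changes the top and bottom faces to $P_3$ and $P_{-3}$, and $\Lambda$ is the torus in the statement.

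For $\gamma>0$, the formulas for $Z$ show that $\{q\in K,\ |(\eta,\eta')|\leq C,\ |\mu|\leq\epsilon'\}$ is a Liouville domain when $C$ is large. It is the convexification of $\Sigma$, and $\Lambda$ is a Legendrian in its boundary. Now increase $\gamma$ to $\frac12$ and deform $\sigma$ linearly to $\sigma(\xi')=\xi'$. Then $q\cdot\nabla h=2h$, so
\[
\lambda=\lambda_{\beta_{\rm rad}}+\tfrac12(\xi'd\eta'-\eta'd\xi').
\]
As in Lemma \ref{lem:sharp}, the completion is equivariantly the standard $\CC^{m+2}$. The equation $p=0$ now reads $w'=i\overline w$. So at infinity, $\Lambda$ is a Legendrian orbit of the torus preserving $z_0\cdots z_mw'$, and hence a rotation of $\Lambda_{m+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:HL}]
By (W1), the collar of either face $P_{\pm3}$ identifies $\cW(P)$ with $\cW(\Sigma)$. Deform these two faces as in Lemma \ref{lem:strip}, which does not move $\Lambda$. The stop of $\overline\Sigma$ becomes $\Lambda\cup\mathfrak c_+\cup\mathfrak c_-$. The linking disks of $\mathfrak c_+$ and $\mathfrak c_-$ are $\Cone(t)$ and $\Cone(x)$. Those of $\Lambda$, at points on the left and right sides of $K$, are $D_0$ and $D_1$.

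By (W3), removing $\mathfrak c_+$ inverts $t$. Objects of $\cP$ with $M_0\simeq M_1$ are just $A$-modules, so $\cW(P)[t^{-1}]=\Perf A$. By the half-turn, $\cW(P)[x^{-1}]=\Perf A$ as well. Removing both cones, and using Lemma \ref{lem:double} and $xt=s$, we get
\[
\cW(S_{m+1})=\cW(P)[t^{-1},x^{-1}]=\Perf A[s^{-1}],
\]
generated by the linking disk $D_0$.

It remains to compute the Orlov map $\CC[\pi_1\Lambda]=A[y^\pm]\to A[s^{-1}]$, where $y$ is a loop going once around $\partial K$. On $A$ it is the natural map. By (W4), $y$ acts by transport of the linking disk. Once $\mathfrak c_+$ is removed, the disk can slide along the upper half of $\Lambda$. This gives an isomorphism $D_1\to D_0$ in $\cW(P)[t^{-1}]=\Perf A$, which must be $t$ times a unit of $A$. In the same way, sliding along the lower half gives $x$ times a unit of $A$.

So, for one orientation of the loop, $y$ maps to $\varepsilon s$ with $\varepsilon\in A^\times$. Put $y_{m+1}=-\varepsilon^{-1}y$. The Orlov map is then the quotient
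\[
A[y_{m+1}^\pm]\longrightarrow A[y_{m+1}^\pm]/(s+y_{m+1})=A[s^{-1}],
\]
which completes the induction.
\end{proof}

\end{document}
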